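# Hilbert's fourth problem for affine connections, with applications to symmetric spaces and Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe, in every dimension, all Finsler metrics having the same unparametrized geodesics as a given affine connection. A fibrewise Fourier transform turns this inverse problem of the calculus of variations into a first-order transport equation. This solves Hilbert's fourth problem, for smooth metrics, on all symmetric spaces, including the rank-one spaces for which it was open. It also classifies three-dimensional Douglas metrics on an open dense set. Finally, we solve the local inverse problem for the canonical connection of every Lie group with abelian Cartan subalgebras, without assuming that the Lagrangian is invariant.

## 1. Introduction

The inverse problem of the calculus of variations asks for the Lagrangians of a given second-order system. Douglas [9] solved it for two degrees of freedom. In higher dimension a generic system is not variational [12], and particular classes are treated by Cartan–Kähler analysis [14, 17]. Crampin and Mestdag [8] made the problem tractable on Lie groups by requiring the Lagrangian to be invariant. Their main example is the canonical connection, given by $\nabla_XY=\frac12[X,Y]$ on left-invariant fields. We drop invariance and allow any connection.

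Let $\nabla$ be a torsion-free connection on a connected manifold $M$ of dimension $n\ge2$. Smooth means $C^\infty$.

A *parametric Lagrangian* is a function $F(x,y)$ that is smooth on $TM\setminus0$ and positively homogeneous of degree one in $y$. It is *reversible* if it is even in $y$. It is a *Finsler metric* if it is positive and its $y$-Hessian is positive semidefinite of rank $n-1$. We call $F$ *adapted* if every geodesic of $\nabla$ is an extremal of $F$. A Finsler metric adapted to some connection is a *Douglas metric* [3].

### Previous results

- For the flat connection, finding the adapted metrics is Hilbert's fourth problem. Busemann and Pogorelov solved the reversible case by the cosine transform [16].
- For $n=2$, Álvarez Paiva and Berck [1] constructed adapted metrics locally for every reversible path geometry.
- Álvarez Paiva and Barbosa Gomes [2] proved that reversible adapted $C^2$ metrics on a compact symmetric space of rank greater than one are symmetric. They describe the rank-one case as "completely open except in the case of spheres and their quotients". Left-invariant adapted metrics on Lie groups are treated in [5]. For Riemannian $F$, rigidity of symmetric spaces of nonconstant curvature is due to Sinyukov [19].
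- Szabó [20] proved that a connection whose *parametrized* geodesics are those of a Finsler metric is Riemannian, and classified these Finsler metrics. For Douglas metrics with $n\ge3$, I know of classifications only within special families.
- Without invariance, the local inverse problem for canonical connections has been solved case by case for almost all groups of dimension at most six (see [8, 11, 18]). Higher obstructions in a generic case are studied in [15].

### New results

In local coordinates, take the distributional Fourier transform in $y$ and put
$$\mu_F(x,\xi)=-(2\pi)^{-n}\int e^{-i\xi\cdot y}F(x,y)\,dy,\qquad \xi\neq0 .$$
Then $\mu_F\,d\xi$ is a coordinate-independent density on the fibres of $T^*M\setminus0$. The covariant derivative of such a density is
$$\nabla_k\mu=\frac{\partial\mu}{\partial x^k}+\Gamma^a_{kb}\frac{\partial(\xi_a\mu)}{\partial\xi_b}.$$
Let $S$ be the unit sphere in the $\xi$ variables.

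**Theorem 1.** *The map $F\mapsto\mu_F$ identifies the adapted parametric Lagrangians, modulo closed 1-forms, with the smooth complex fibre densities $\mu\,d\xi$ such that $\mu$ is positively homogeneous of degree $-n-1$, $\mu(x,-\xi)=\overline{\mu(x,\xi)}$, $\int_S\xi\,\mu\,dS=0$, and*
$$\xi_i\nabla_k\mu=\xi_k\nabla_i\mu\qquad\text{for all }i,k.\tag{T}$$
*The reversible adapted Lagrangians correspond bijectively to the real even solutions of (T) of degree $-n-1$, by*
$$F(x,y)=\frac\pi2\int_S|\xi\cdot y|\,\mu(x,\xi)\,dS.\tag{1}$$
*The function (1) is a Finsler metric if and only if*
$$\int_{S\cap y^\perp}(\xi\cdot X)^2\mu>0\qquad\text{for all linearly independent }X,y.\tag{2}$$

Equation (T) says that $\mu$ is unchanged when a covector is parallel transported along a curve tangent to its own kernel. In flat space, $\mu$ is therefore a density on the space of hyperplanes, and (1) is the Busemann–Pogorelov formula.

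**Theorem 2.** *Suppose that $\nabla$ is locally symmetric ($\nabla R=0$) and not projectively flat. A Finsler metric is adapted if and only if it has the form $F_0+\beta$, where $F_0$ is a Finsler metric invariant under parallel transport and $\beta$ is a closed 1-form. If one exists, $\nabla$ is the Levi-Civita connection of a Riemannian metric. In particular:*

*(a) On a connected open subset of $\mathbb{CP}^m$, $\mathbb{HP}^m$ ($m\geq2$), $\mathbb{OP}^2$ or their noncompact duals, every adapted Finsler metric is $c\sqrt{g}+\beta$. Here $g$ is the standard metric, $c>0$ is constant, and $d\beta=0$.*

*(b) The canonical connection of a Lie group locally admits an adapted Finsler metric if and only if it is projectively flat, or the Lie algebra is the direct sum of a compact semisimple algebra and a nilpotent algebra of class at most two.*

No compactness, completeness, reversibility or invariance is assumed.

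**Theorem 3.** *Let $F$ be a Finsler metric adapted to $\nabla$ on a three-dimensional manifold. Every point of an open dense set has a neighbourhood on which one of the following holds.*

*(a) $\nabla$ is projectively flat.*

*(b) $F=\sqrt g+\beta$, with $g$ Riemannian and $d\beta=0$.*

*(c) $\nabla$ has the same unparametrized geodesics as two nowhere proportional Riemannian metrics $g_1,g_2$. Put $\sigma_j=(\det g_j)^{1/4}g_j^{-1}(\xi,\xi)$. Then the homogeneous solutions of (T) are exactly the $\mu$ satisfying $d(\sigma_1^2\mu)\wedge d(\sigma_2/\sigma_1)=0$.*

*In each case $F$ has the same unparametrized geodesics as a Riemannian metric.*

The pairs in (c) are given by Levi-Civita's normal forms [13], so this is an explicit classification. The last assertion is a projective analogue of Szabó's theorem. It is false for $n=2$, by [1] and [4]. I do not settle it for $n\ge4$.

The last theorem concerns Lagrangians defined only near one velocity, with no homogeneity or convexity assumption.

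**Theorem 4.** *Let $G$ be a Lie group, $w\in\mathfrak g$ and $D=\operatorname{ad}w$. Suppose that the generalized kernel $\mathfrak h$ of $D$ is abelian, and let $k$ be a symmetric bilinear form on $\mathfrak g$. There is a Lagrangian near $(e,w)\in TG$ having the parametrized canonical geodesics as extremals, with velocity Hessian $k$ at $(e,w)$, if and only if*
$$k(D^2X,Y)=k(X,D^2Y),\qquad \sum_{\rm cyc}k(D[X,Y],Z)=0\tag{3}$$
*for all $X,Y,Z\in\mathfrak g$.*

If the Cartan subalgebras are abelian, the hypothesis holds for every regular $w$. A regular Lagrangian then exists exactly when the linear system (3) has a nondegenerate solution.

## 2. Proof of Theorem 1

### Rapcsák's equation

Write $\partial_i=\partial/\partial y^i$ and $\delta_k=\partial/\partial x^k-\Gamma^a_{kb}y^b\partial_a$. Along geodesics, the Euler–Lagrange expression of $F$ is
$$\mathcal E_i=\partial_i(y^k\delta_kF)-2\delta_iF=y^k(\partial_i\delta_kF-\partial_k\delta_iF).$$
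The second equality uses homogeneity. The first gives $\partial_k\mathcal E_i-\partial_i\mathcal E_k=2(\partial_i\delta_kF-\partial_k\delta_iF)$. Thus $F$ is adapted if and only if it satisfies Rapcsák's equation
$$\Omega(F):=(\partial_i\delta_kF)\,dx^k\wedge dx^i=0.\tag{4}$$
For a 1-form $\beta$ we have $\Omega(\beta)=d\beta$.

### The transform and its inverse

The function $\mu_F$ is homogeneous of degree $-n-1$. It is smooth in $(x,\xi)$ for $\xi\ne0$, as one sees by cutting off $F$ near $y=0$ and integrating by parts. It vanishes exactly when $F$ is polynomial in $y$, that is, linear.

The transform carries $\delta_k$ to $\nabla_k$ and $\partial_j$ to $i\xi_j$. So (4) implies (T), and the adapted $F$ with $\mu_F=0$ are the closed 1-forms.

Fix a Riemannian norm $|\xi|$ and a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For smooth $\mu$ of degree $-n-1$ with $\mu(-\xi)=\overline{\mu(\xi)}$, consider the Lévy–Khintchine integral
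$$F_\mu(x,y)=\int\bigl(1-e^{i\xi\cdot y}+i(\xi\cdot y)\chi(|\xi|)\bigr)\mu\,d\xi .$$
It converges absolutely and is real. It is smooth for $y\ne0$ by the same cutoff argument, and its transform is $\mu$. Rescaling $\xi$, in an orthonormal frame, gives
$$F_\mu(x,\lambda y)=\lambda F_\mu(x,y)+i\lambda\log\lambda\int_S(\xi\cdot y)\mu\,dS.\tag{5}$$
So $F_\mu$ is a parametric Lagrangian exactly when the moment $\int_S\xi\mu\,dS$ vanishes.

If $\mu=\mu_F$, then $F_\mu-F$ is a polynomial in $y$. It vanishes at $0$ and is $O(|y|\log|y|)$ at infinity, so it is linear. Hence the moment of $\mu_F$ vanishes.

### A normalization

Adding $\delta^a_k\Upsilon_b+\delta^a_b\Upsilon_k$ to $\Gamma^a_{kb}$ does not change the unparametrized geodesics. By homogeneity it changes $\nabla_k\mu$ by $\xi_k\Upsilon_b\,\partial\mu/\partial\xi_b$, so it does not change (T).

We may therefore arrange that $\nabla$ preserves a positive density on $M$, and use coordinates in which that density is $|dx|$. We then call $\nabla$ *normalized*. In this case $\Gamma^a_{ka}=0$, $\mu$ is a function on $T^*M\setminus0$, and the $\nabla_k$ are real vector fields.

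### Surjectivity

Normalize $\nabla$, and let $\mu$ satisfy the conditions of the theorem. For $t\ge1$ put $\nu_t=\chi(|\mu|/t)\mu$. This function is bounded, is integrable on the fibres, and satisfies (T) off the zero section.

It also satisfies (T) in the sense of distributions across the zero section. To see this, multiply by $1-\chi(|\xi|/r)$ and let $r\to0$. The error tends to zero because $\xi_i\nabla_k-\xi_k\nabla_i$ is tangent to the zero section.

It follows that $G_t=\int e^{i\xi\cdot y}\nu_t\,d\xi$ satisfies (4) in the sense of distributions. So, trivially, does $G_t(x,0)$. The difference $\nu_t-\nu_1$ has compact support in each fibre, so $G_t-G_1$ is smooth in $y$. Evaluating (4) for this difference at $y=0$ shows that
$$\ell_t=i\int(\xi\cdot y)(\nu_t-\nu_1)\,d\xi$$
is a weakly closed 1-form. Consequently (4) holds weakly for
$$G_t(x,0)-G_t+\ell_t=\int\bigl(1-e^{i\xi\cdot y}+i(\xi\cdot y)\chi(|\xi|)\bigr)\nu_t\,d\xi+i\int(\xi\cdot y)\bigl((1-\chi(|\xi|))\nu_t-\nu_1\bigr)d\xi .$$

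As $t\to\infty$, dominated convergence gives the limit $F_\mu+\beta_0$, where
$$\beta_0=i\int(\xi\cdot y)\bigl((1-\chi(|\xi|))\mu-\nu_1\bigr)d\xi .$$
This integrand is bounded and compactly supported in $\xi$, so $\beta_0$ is a continuous real 1-form on $M$.

Thus $\Omega(F_\mu)=-d\beta_0$. The left side is smooth and the right side is independent of $y$. So this is a smooth form on $M$ that is exact as a current. By de Rham's theorem it equals $-d\beta$ for a smooth $\beta$. Then $F_\mu+\beta$ is adapted and has transform $\mu$.

If $\mu$ is real and even, its moment and $\beta_0$ vanish by parity. The identity $\int_0^\infty(1-\cos rs)r^{-2}dr=\pi|s|/2$ turns $F_\mu$ into (1). For $|y|=1$, the second derivative of (1) in the direction $X$ is $\pi$ times the integral in (2). A reversible parametric Lagrangian whose Hessian is positive transversally to $y$ is automatically positive. ∎

### Riemannian solutions

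For a Riemannian metric $g$,
$$\mu_{\sqrt g}=c_n\,\sigma^{-(n+1)/2},\qquad\sigma=(\det g)^{1/(n+1)}g^{-1}(\xi,\xi),\qquad c_n>0.\tag{6}$$
Every positive definite quadratic form $\sigma$ arises from exactly one $g$. For normalized $\nabla$, therefore, $g$ has the geodesics of $\nabla$ exactly when $\sigma$ satisfies (T). This is the classical linear metrizability equation [10].

Functions of solutions of (T) are again solutions. Hence two metrics with the same geodesics produce, in any dimension, an adapted Finsler metric for every smooth $f>0$: insert $\mu=\sigma_1^{-(n+1)/2}f(\sigma_2/\sigma_1)$ in (1).

## 3. Curvature

For an endomorphism $A$ of $T_xM$, put $L_A\mu=A^a_b\,\partial(\xi_a\mu)/\partial\xi_b$. Then $[L_A,L_B]=L_{[A,B]}$, and so $[\nabla_j,\nabla_k]=L_{R_{jk}}$, where $R_{jk}=R(\partial/\partial x^j,\partial/\partial x^k)$.

Recall the decomposition
$$R(X,Y)U=W(X,Y)U+P(Y,U)X-P(X,U)Y+\bigl(P(Y,X)-P(X,Y)\bigr)U.$$
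The projective Weyl tensor $W$ is totally trace-free and satisfies the first Bianchi identity. For $n\geq 3$, projective flatness is equivalent to $W=0$.

**Lemma 5.** *Every solution of (T) of degree $-n-1$ satisfies*
$$\sum_{\rm cyc}\xi(Z)\,L_{W(X,Y)}\mu=0.\tag{7}$$

*Proof.* By (T), $\nabla_k\mu=\xi_k\psi$ for a smooth $\psi$. Since the torsion vanishes,
$$L_{R_{jk}}\mu=\xi_k\nabla_j\psi-\xi_j\nabla_k\psi .$$
So $L_{R(X,Y)}\mu$ vanishes at $\xi$ whenever $X,Y\in\ker\xi$.

For such $X,Y$, put $A=R(X,Y)-W(X,Y)$ and $b=P(Y,X)-P(X,Y)$. Then $\xi\circ A=b\,\xi$ and $\operatorname{tr}A=(n+1)b$. By homogeneity, $L_A\mu=0$ at $\xi$. Thus the 2-form $(X,Y)\mapsto L_{W(X,Y)}\mu$ vanishes on $\ker\xi$, which is (7). ∎

**Lemma 6.** *Let $n\ge3$ and $W_x\ne0$. For a dense set of $\xi\in T_x^*M$ there are $X,Y,U\in\ker\xi$ with $\xi(W(X,Y)U)\neq0$.*

*Proof.* The exceptional $\xi$ form an algebraic set, because $\ker\xi$ is spanned by the vectors $\xi_ie_j-\xi_je_i$. We must show that this set is proper.

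The Weyl tensors for which every $\xi$ is exceptional form a $GL_n$-submodule of the irreducible module of all Weyl tensors. This submodule does not contain $W(X,Y)U=(e^1\wedge e^2)(X,Y)\,e^1(U)\,e_3$, as $\xi=e^3$ shows. So it is zero. ∎

## 4. Proof of Theorem 2

A two-dimensional connection with parallel curvature is projectively flat. So $n\ge3$, and the parallel tensor $W$ is nowhere zero.

Let $F$ be an adapted Finsler metric, and write $\nabla_k\mu_F=\xi_k\psi$. Take normal coordinates at a point $x$. There $\Gamma=0$ and the first derivatives of $W$ vanish. Differentiating (7) at $x$ in a direction $U$ gives
$$\sum_{\rm cyc}\xi(Z)\,L_{W(X,Y)}\bigl(\xi(U)\psi\bigr)=0 .$$
Now $L_A(\xi(U)\psi)=\xi(AU)\psi+\xi(U)L_A\psi$. Taking $X,Y,U\in\ker\xi$ and $\xi(Z)=1$, we obtain
$$\xi(W(X,Y)U)\,\psi(x,\xi)=0.$$
By Lemma 6, $\psi=0$. Hence each $\delta_kF$ is linear in $y$, and parallel transport preserves $F$ up to linear functions.

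The even part of $F$ is therefore a parallel norm. The holonomy group preserves this norm, so it is relatively compact and preserves an inner product. Thus $\nabla$ is the Levi-Civita connection of a Riemannian metric $g$.

Let $\beta_x$ be the $L^2$-projection of $F_x$ onto the linear functions on the $g$-unit sphere. Parallel transport commutes with this projection, so $F_0=F-\beta$ is parallel. The covector $\beta_x$ is the Steiner point of the convex body with support function $F_x$. It is an interior point, so $F_0$ is positive and hence a Finsler metric. Since $\delta_kF_0=0$, equation (4) gives $d\beta=0$. The converse is immediate from (4).

In (a), the local holonomy group is transitive on the unit sphere, so $F_0=c\sqrt g$.

In (b), the connection is locally symmetric with $R(X,Y)=-\frac14\operatorname{ad}[X,Y]$. Suppose that it is not projectively flat and has an adapted Finsler metric. Then $\operatorname{ad}[\mathfrak g,\mathfrak g]$ consists of skew operators for some inner product.

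Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition. Then $\mathfrak s$ is compact. The elements of $[\mathfrak g,\mathfrak r]$ act by operators that are both nilpotent and skew, so they are central. Hence $[\mathfrak r,[\mathfrak r,\mathfrak r]]=0$, and complete reducibility gives $[\mathfrak s,\mathfrak r]=[\mathfrak s,[\mathfrak s,\mathfrak r]]=0$.

Conversely, for such a direct sum the connection is locally the product of a Riemannian connection and a flat one. A projectively flat connection locally has the geodesics of a Euclidean metric. ∎

## 5. Proof of Theorem 3

Let $n=3$ and normalize $\nabla$. Then $P$ is symmetric, and the computation in Lemma 5 gives an equality of vertical vector fields
$$V:=\sum_{\rm cyc}\xi_1[\nabla_2,\nabla_3]=\sum_{\rm cyc}\xi_1L_{W_{23}}.\tag{8}$$
On each fibre, $V$ is a homogeneous quadratic vector field. It is divergence-free by the Bianchi identity and the vanishing traces of $W$. It is not identically zero if $W_x\ne0$, by Lemma 6. It annihilates every solution of (T).

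We first show that convexity forces $V$ to be an Euler top.

### 5.1 The problem in one fibre

**Proposition 7.** *Let $V\neq0$ be a divergence-free homogeneous quadratic vector field on $\mathbb R^3$. Suppose that $V\mu=0$ for a smooth real even function $\mu$ on $\mathbb R^3\setminus0$ of degree $-4$ satisfying (2). Then the quadratic first integrals of $V$ form a two-dimensional space. It has a basis $Q_1,Q_2$ with $Q_1$ positive definite and $V=\operatorname{grad}Q_1\times\operatorname{grad}Q_2$.*

*Proof.* Let $E$ be the Euler field and $\alpha=i_Ei_V(d\xi_1\wedge d\xi_2\wedge d\xi_3)$. A field $mE$ with $m$ linear has divergence $4m$. So $\alpha\ne0$, and a divergence-free quadratic field is determined by its class modulo $E$.

The 2-form $\mu\, i_V(d\xi_1\wedge d\xi_2\wedge d\xi_3)$ is closed and invariant under dilations. By Cartan's formula, $\mu\alpha$ is closed. It descends to $\mathbb{RP}^2$, so
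$$\mu\alpha=dh$$
for a nonconstant smooth function $h$ on $\mathbb{RP}^2$. Call the components of the regular level sets of $h$ *ovals*. By Sard's theorem there are infinitely many.

For a plane $\Pi=y^\perp$, let $q_\Pi$ be the quadratic form $y\cdot V$ restricted to $\Pi$. The restriction of $\alpha$ to $S\cap\Pi$ is a nonzero constant times $q_\Pi$ times arc length. Since $\oint dh=0$, we get $\int_{S\cap\Pi}q_\Pi\mu=0$. By (2),
$$q_\Pi\text{ is either zero or nondegenerate and indefinite.}\tag{9}$$

Call the corresponding projective line *invariant* if $q_\Pi=0$. We use three facts.

- By (2), $\mu$ does not vanish identically on any line. So $h$ is nonconstant on every line that is not invariant.
- No oval meets an invariant line. Both are integral curves of $\ker\alpha$, and $\alpha\ne0$ on the oval, so they would coincide. But ovals are two-sided and lines are one-sided.
- An invariant line exists. Otherwise $y\mapsto q_{y^\perp}$ would be a Lorentzian metric on the 2-sphere.

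**Step 1: the case where $\alpha$ vanishes at every point of a line $\ell=0$.**

Then $\alpha$ is divisible by $\ell$, and $V\equiv\ell N$ modulo $E$ for a trace-free linear field $N$. The ovals are periodic orbits of the projective flow of $N$.

If $N$ has real spectrum, that flow has no nonconstant periodic orbit. If its eigenvalues are $a\pm i\omega$ and $-2a$, with $a\omega\ne0$, it has only one. So the eigenvalues are $0$ and $\pm i\omega$, and we may take $N=(-\xi_2,\xi_1,0)$.

Suppose that $\ell$ is not a multiple of $\xi_3$. Then $\ker\ell$ is not $N$-invariant, so we can choose $\xi\in\ker\ell$ with $\xi_3\neq0$ and $\ell(N\xi)\ne0$. On $\Pi=\operatorname{span}(\xi,N\xi)=y^\perp$, the linear forms $\ell$ and $y\cdot N$ are both nonzero, and both vanish at $\xi$. Their product $q_\Pi$ violates (9).

Hence $V$ is a constant multiple of $\xi_3N$, and thus of $\operatorname{grad}|\xi|^2\times\operatorname{grad}\xi_3^2$.

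In Steps 2–4 we assume that $\alpha$ does not vanish at every point of any line.

**Step 2: there are two invariant lines.**

Let $\xi_3=0$ be invariant. After subtracting a multiple of $E$, the field $V$ is tangent to the plane $\xi_3=1$. There it defines a planar field $v$ of degree at most two, with quadratic part $v_2$. The odd cubic $\det(p,v_2(p))$ is nonzero, by our assumption on $\alpha$.

The ovals are periodic orbits of $v$. The following observations about them are classical for quadratic systems [6].

A tangent line to an oval is not invariant. By (9), the normal component of $v$ along it has a simple zero at the point of contact. So ovals have nonvanishing curvature and are strictly convex.

Along any line, the normal component of $v$ changes sign at most twice. Hence nested ovals have the same orientation, and ovals with disjoint interiors have opposite orientations.

Let $\Omega_+$ and $\Omega_-$ be the unions of the interiors of the positively and negatively oriented ovals. They are disjoint, open and convex. Neither is the whole plane. Otherwise arbitrarily large ovals of one orientation would surround the origin, and $\det(p,v_2(p))$ could not change sign.

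So some affine line $\Lambda$ misses $\Omega_+\cup\Omega_-$. If $\Lambda$ were not invariant, $h$ would take on $\Lambda$ a value regular for both $h$ and $h|_\Lambda$. An oval would then cross $\Lambda$ transversally, which is impossible. So $\Lambda$ is invariant.

**Step 3: a normal form.**

Choose new coordinates in which the two invariant lines are $\xi_1=0$ and $\xi_2=0$. Modulo $E$,
$$V\equiv V'=(\xi_1z,\,-\xi_2z,\,q),$$
with $z$ linear and $q$ quadratic. Since $dh\ne0$ at some point of $\xi_1=0$, each of the regions $\varepsilon\xi_1\xi_2>0$, for $\varepsilon=\pm1$, contains an oval.

We have $V'\log|\xi_1/\xi_2|=2z$. So $z$ vanishes somewhere on each oval, but not identically. If $z$ were a combination of $\xi_1$ and $\xi_2$, then $z=0$ would be an invariant line meeting an oval. We may therefore take $z$ as the third coordinate and write
$$q=az^2+(b_1\xi_1+b_2\xi_2)z+A\xi_1^2+B\xi_1\xi_2+C\xi_2^2 .$$

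Parametrize the two regions by $\xi_1=e^s$, $\xi_2=\varepsilon e^{-s}$. Then $V'$ becomes
$$\dot s=z,\qquad\dot z=az^2+(b_1e^s+\varepsilon b_2e^{-s})z+e^{-2s}p(\varepsilon e^{2s}),\qquad p(\tau)=A\tau^2+B\tau+C.$$
After multiplication by $e^{-2as}$, this field has divergence $e^{-2as}(b_1e^s+\varepsilon b_2e^{-s})$. Unless $b_1=b_2=0$, the divergence has no zero for one choice of $\varepsilon$. Green's theorem would then exclude periodic orbits in that region. Hence $b_1=b_2=0$.

On a periodic orbit, $\dot z>0$ at the minimum of $s$ and $\dot z<0$ at the maximum. Applying this for both signs $\varepsilon$ shows that $p$ has a positive and a negative root and is positive between them. Thus
$$A<0<C.$$
On the plane $z=\lambda\xi_1+\nu\xi_2$,
$$q_\Pi=((a-1)\lambda^2+A)\xi_1^2+(2a\lambda\nu+B)\xi_1\xi_2+((a+1)\nu^2+C)\xi_2^2 .$$
If $a>1$, this is definite for $\nu=0$ and large $\lambda$. If $a<-1$, it is definite for $\lambda=0$ and large $\nu$. So (9) gives $|a|\le1$.

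**Step 4: $a=B=0$.**

Along the line $(1,0,z)$, the field $V$ equals $((a-1)z^2+A)\,\partial_z$ modulo $E$, and this coefficient never vanishes. Since $V\mu=0$ and $E\mu=-4\mu$, the function $\mu(1,0,z)$ solves a nonsingular homogeneous linear differential equation of first order. It is not identically zero, so $\mu(1,0,0)\ne0$. In the same way, $\mu(0,1,0)\neq0$.

At these two points $\alpha$ equals $A\,d\xi_2$ and $-C\,d\xi_1$ respectively. So the restriction of $h$ to the line $z=0$ has nonzero derivative at both. It also has the same value at both, because $h$ is constant on the two intersecting invariant lines.

For $\varepsilon=1$ the system has the first integral $e^{-2as}z^2+U(s)$, where
$$U'(s)=-2Ae^{(2-2a)s}-2Be^{-2as}-2Ce^{-(2+2a)s}.$$
The function $U$ has one critical point and tends to $+\infty$ at both ends. So if $s_-<s_+$ and $U(s_-)=U(s_+)$, the points $(s_\pm,0)$ lie on one orbit and have the same value of $h$.

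The quantities $t=e^{-2s_+}$ and $\tilde t=e^{2s_-}$ are smooth coordinates on $z=0$ near the two points above. The inverse function theorem therefore gives
$$\tilde t=\kappa t+O(t^2),\qquad\kappa>0.\tag{10}$$
In particular $s_-=-s_++O(1)$.

Now $U(s_+)$ has order $e^{(2-2a)s_+}$, or $s_+$ if $a=1$. Likewise $U(s_-)$ has order $e^{(2+2a)|s_-|}$, or $|s_-|$ if $a=-1$. Their equality forces $a=0$. It then reads
$$-A/t+B\log t+Ct=C/\tilde t-B\log\tilde t-A\tilde t .$$
By (10), $2B\log t-(A+C/\kappa)/t$ is bounded as $t\to0$. Hence $B=0$.

Thus $V'=(\xi_1z,-\xi_2z,A\xi_1^2+C\xi_2^2)$. It is divergence-free, so
$$V=V'=-\tfrac12\operatorname{grad}(z^2-A\xi_1^2+C\xi_2^2)\times\operatorname{grad}(\xi_1\xi_2),$$
and the first of these quadratic forms is positive definite.

**Step 5: counting the first integrals.**

In both cases we can diagonalize the two quadratic forms simultaneously. Then $V=(c_1\xi_2\xi_3,\,c_2\xi_3\xi_1,\,c_3\xi_1\xi_2)$ with $\sum c_i=0$, so at least two $c_i$ are nonzero. Comparing monomials shows that the quadratic first integrals are the forms $\sum p_i\xi_i^2$ with $\sum p_ic_i=0$. ∎

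### 5.2 Varying the base point

On the interior of $\{W=0\}$ we are in case (a). On $\{W\ne0\}$, apply Proposition 7 to $\operatorname{Re}\mu_F$. This is the transform of the even part of $F$, so it satisfies (2).

The quadratic first integrals of $V$ therefore form a smooth rank-two bundle $\mathcal Q$. Choose a local frame $Q_1,Q_2$ with $Q_1>0$. Since $Q_1$ is irreducible,
$$\ell_1Q_1+\ell_2Q_2=0\ \text{ with }\ell_1,\ell_2\text{ linear}\quad\Longrightarrow\quad\ell_1=\ell_2=0.\tag{11}$$

Let $K_x$ be the set of $Q\in\mathcal Q_x$ having an extension to a section of $\mathcal Q$ for which, at $x$,
$$\nabla_kQ=a_k^1Q_1+a_k^2Q_2+\xi_k\ell\qquad(k=1,2,3)\tag{12}$$
with constants $a_k^j$ and a linear form $\ell$. This condition does not depend on the extension.

Taking the cross product with $\xi$ and using (11) shows that the coefficients in (12) are unique. So the possible right-hand sides form a subbundle, and $K$ is the kernel of a smooth bundle map.

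Let $\mu$ be the real or the imaginary part of $\mu_F$, and put $\varphi=|\mu|^{-1/2}$.

**Claim.** *If $\mu(x,\xi)\ne0$ and $V(x,\xi)\ne0$, some $Q\in K_x$ has the same value and the same fibre differential as $\varphi$ at $\xi$.*

Near this point, $(x,Q_1,Q_2)$ is a submersion whose fibres are orbits of $V$. So $\varphi=f(x,Q_1,Q_2)$, with $f$ homogeneous of degree one in its last two arguments.

Fix $x$, and put $\tau=Q_2(\xi)/Q_1(\xi)$ and $P_\tau=Q_2-\tau Q_1$. Near $\xi$ on the cone $P_\tau=0$, homogeneity shows that $f_j=\partial f/\partial Q_j$ and $a_k=Q_1^{-1}\partial f/\partial x^k$ are constant. The form $Q=f_1Q_1+f_2Q_2$ has the required value and differential. It remains to show that $Q\in K_x$.

Extend $Q$ with constant coefficients, and put $T_k=\nabla_kQ+a_kQ_1$. By (T), the cubic $\xi\times T$ vanishes on an open piece of the cone.

Suppose first that $P_\tau$ is nondegenerate. That piece is then Zariski dense in the irreducible cone, so $\xi\times T=P_\tau u$ for a linear field $u$. Since $\xi\cdot u=0$, we have $u=\xi\times b$ with $b$ constant. Therefore $T_k=b_kP_\tau+\xi_k\ell$, and $Q\in K_x$.

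At most three values of $\tau$ give a degenerate $P_\tau$. These cases follow by continuity, because $Q_2/Q_1$ is a submersion at $\xi$. This proves the claim.

In particular $K_x\ne0$, so $\{\dim K_x=1\}$ is open. Its union with the interior of $\{K_x=\mathcal Q_x\}$ is dense in $\{W\neq0\}$. We treat these two open sets in turn.

**The set where $K_x=\mathbb RQ_0$.** The claim gives $Q_0\,d\mu+2\mu\,dQ_0=0$ on the fibre wherever $\mu\ne0$ and $V\neq0$. By continuity this holds on the closure of $\{\mu\ne0\}$, and it is trivial elsewhere. So $Q_0^2\mu$ is constant on the fibre.

For the imaginary part of $\mu_F$, which is odd, the constant is zero. For the real part it is positive by (2), so $Q_0$ is definite. By (6), $F=\sqrt g+\beta$ with $\beta$ linear in $y$. The odd part $\beta$ of $F$ satisfies (4), so it is closed. This is case (b).

**The interior of the set where $K=\mathcal Q$.** Here the coefficients in (12) define a linear connection on $\mathcal Q$. Let $\Theta$ be its curvature. Applying (12) twice gives
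$$[\nabla_j,\nabla_k]Q_i=\Theta_{jk,i}^{\,m}Q_m+\xi_j\rho_{ki}-\xi_k\rho_{ji}$$
for certain linear forms $\rho_{ki}$. By (8),
$$0=VQ_i=\sum_m\Bigl(\sum_{\rm cyc}\xi_1\Theta^{\,m}_{23,i}\Bigr)Q_m .$$
So $\Theta=0$ by (11).

Choose a local parallel frame $\sigma_1,\sigma_2$ of positive definite forms. Both satisfy (T). By (6), they come from nowhere proportional Riemannian metrics with the geodesics of $\nabla$.

Now let $\mu$ be any solution of (T). Where $V\ne0$, we can write locally $\mu=f(x,\sigma_1,\sigma_2)$, and (T) becomes $\xi\times\partial_xf=0$. Along an orbit of $V$, the vector $\partial_xf$ is constant while the direction of $\xi$ changes. Hence $\partial_xf=0$. Conversely, every function of $\sigma_1,\sigma_2$ satisfies (T).

For $\mu$ of degree $-4$, this condition says that $\sigma_1^2\mu$ is locally a function of $\sigma_2/\sigma_1$. Since $\{V\ne0\}$ is dense, case (c) follows. ∎

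## 6. Proof of Theorem 4

Conditions (3) are the classical algebraic Helmholtz conditions for $R(X,Y)=-\frac14\operatorname{ad}[X,Y]$, so they are necessary [11, 15]. We prove sufficiency by constructing a closed 2-form on the space of geodesics.

### Decomposing $k$

Complexify, and write
$$\mathfrak g=\mathfrak h\oplus\mathfrak g^1,\qquad\mathfrak g^1=\bigoplus_{\lambda\ne0}\mathfrak g_\lambda,$$
where the $\mathfrak g_\lambda$ are the generalized weight spaces of $\mathfrak h$. Each such weight has $\lambda(w)\ne0$. The first condition in (3) gives $k(\mathfrak h,\mathfrak g^1)=0$.

Put $s(Z,X)=k(Z,DX)$. This form vanishes if either argument lies in $\mathfrak h$, and
$$\sum_{\rm cyc}s(Z,[X,Y])=0.\tag{13}$$
Taking $Z=H\in\mathfrak h$ shows that $D\operatorname{ad}H$ is self-adjoint for $k$. Its eigenvalue on $\mathfrak g_\lambda$ is $\lambda(w)\lambda(H)$. Hence $k(\mathfrak g_\lambda,\mathfrak g_\nu)=0$ unless $\nu=\pm\lambda$.

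On $\mathfrak g_\lambda\oplus\mathfrak g_{-\lambda}$, let $J$ equal $\pm1$ on $\mathfrak g_{\pm\lambda}$. The operator $JD$ is a square root of $D^2$ with a single nonzero eigenvalue, so it is a polynomial in $D^2$. It is therefore self-adjoint, and so is $J\operatorname{ad}H=(JD)^{-1}D\operatorname{ad}H$.

It follows that $s=c+\sum_\lambda b_\lambda$, where:

- $c$ is skew, is $\mathfrak h$-invariant, and pairs $\mathfrak g_\lambda$ with $\mathfrak g_{-\lambda}$;
- $b_\lambda$ is a symmetric form on $\mathfrak g_\lambda$ for which every $\operatorname{ad}H$ is self-adjoint.

Apply (13) to vectors of nonzero weights $\lambda,\nu,\rho$. The $c$-terms can contribute only if $\lambda+\nu+\rho=0$. A $b$-term can contribute only if one weight is the sum of the other two. No two of these four relations can hold together.

Therefore $c$ is a Lie algebra 2-cocycle, and $b_\lambda$ descends to
$$V_\lambda=\mathfrak g_\lambda/N_\lambda,\qquad N_\lambda=\mathfrak g_\lambda\cap[\mathfrak g^1,\mathfrak g^1].$$

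### Closed 1-forms

Fix $\lambda$. Let $\mathcal A$ be the commutative unital algebra of endomorphisms of $V_\lambda$ generated by $\mathfrak h$. Consider the subalgebras
$$\mathfrak q=\mathfrak h\oplus N_\lambda\oplus\bigoplus_{\nu\ne0,\lambda}\mathfrak g_\nu,\qquad\mathfrak n=\bigoplus_{j\ge1}\mathfrak g_{j\lambda}.$$
We have $\mathfrak g=\mathfrak n+\mathfrak q$ and $[\mathfrak g^1,\mathfrak g^1]\subset\mathfrak q$. So $\mathfrak q$ acts on $\mathfrak g/\mathfrak q=V_\lambda$ through $\mathcal A$, and the projection $\pi:\mathfrak g\to V_\lambda$ kills $[\mathfrak n,\mathfrak n]$.

In the complexified local group, choose an analytic factorization $x=n(x)q(x)$ with factors in $\exp\mathfrak n$ and $\exp\mathfrak q$, and with $n(e)=q(e)=e$. By the Maurer–Cartan equation, $\eta_\lambda=\pi(n^{-1}dn)$ is closed. Writing $\vartheta=x^{-1}dx$, we have
$$\eta_\lambda=B_\lambda(x)\,\pi\vartheta,\qquad B_\lambda(x)\in\mathcal A,\qquad B_\lambda(e)=1,$$
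where $B_\lambda(x)$ is the action of $q(x)$ on $V_\lambda$.

### The 2-form

Let $\Psi:G\times G\times\mathfrak h\to TG$, with $\mathfrak h$ real again, send $(x,x',u)$ to the initial velocity of the geodesic $x\exp(tu)x'^{-1}$. Write tangent vectors in left trivialization as $(X,X',U)$.

At $(e,e,w)$, the differential of $\Psi$ is $(X,X',U)\mapsto(X-X',\,U-DX')$. So $\Psi$ is a submersion near this point. Its fibres are tangent to the vectors $(H,H,0)$ with $H\in\mathfrak h$. The field $(u,0,0)$ projects to the geodesic spray $\Gamma$. The vectors projecting to vertical vectors are those with $X=X'$.

Let primes denote forms on the second factor, and put
$$\omega=d\bigl(k(u-w,\vartheta-\vartheta')\bigr)+\operatorname{Re}\omega_1,$$
where
$$\omega_1\bigl((X,X',U),(Y,Y',U_1)\bigr)=c(X,Y)-c(X',Y')+\sum_\lambda\bigl(b_\lambda(\eta_\lambda X,\eta'_\lambda Y')-b_\lambda(\eta_\lambda Y,\eta'_\lambda X')\bigr).$$
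The form $\omega$ has four properties.

1. It is closed, because $c$ is a cocycle and each $\eta_\lambda$ is closed.
2. Its contraction with $(H,H,0)$ is zero, so it descends to $TG$.
3. Its contraction with $(u,0,0)$ is $-\frac12d\,k(u,u)$, so $\mathcal L_\Gamma\omega=0$.
4. It vanishes on pairs of vertical vectors, because the elements of $\mathcal A$ commute and are self-adjoint for $b_\lambda$.

### The Lagrangian

We finish with Crampin's argument [7]. By properties 1 and 4, locally $\omega=d\theta$ with $\theta=p_i\,dx^i$. By property 3, $\mathcal L_\Gamma\theta=dL$ for a function $L$. Comparing coefficients gives
$$p_i=\frac{\partial L}{\partial y^i},\qquad\Gamma(p_i)=\frac{\partial L}{\partial x^i}.$$
So the geodesics are extremals of $L$.

At $(e,w)$, the vector $(X,X,U)$ projects to the vertical lift of $U-DX$, and $(Z,0,0)$ projects to a lift of $Z$. Hence
$$\operatorname{Hess}L\,(U-DX,Z)=\omega\bigl((X,X,U),(Z,0,0)\bigr)=k(U,Z)-s(Z,X)=k(U-DX,Z).$$
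The vectors $U-DX$ exhaust $\mathfrak g$, so the Hessian is $k$. ∎
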